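\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newcommand{\p}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\T}{{\rm T}}
\newcommand{\D}{{\rm D}}
\newcommand{\PP}{{\rm P}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\noindent{\LARGE\bf Classification of tempered shape invariant potentials\\
and shape invariance of anharmonic oscillators\par}

\vspace{8mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We classify the additive shape invariant superpotentials that depend on the parameter
holomorphically and with at most linear growth in some sector.
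This class contains the conventional superpotentials, their rational extensions
and the superpotentials of scaling type.
Its elements are freely parameterized by two functions of one variable
and are given by explicit convergent series.
For sublinear growth and bounded nodes of the first excited states, we also find
all families that are regular on the line and have unbroken supersymmetry.
Their level spacing is an arbitrary positive function of the same growth class.
Moreover, the classical limit of a shape invariant superpotential need not be conventional,
and every even confining polynomial potential, in particular the quartic oscillator,
belongs to a real-analytic additive shape invariant family.
}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The factorization method goes back to Schr\"odinger and was made systematic
by Infeld and Hull~\cite{IH}.
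Gendenshtein~\cite{Gen} recast it within supersymmetric quantum mechanics
under the name of shape invariance.
This property explains the spectra of the harmonic oscillator and of the Coulomb, Morse
and P\"oschl--Teller potentials, and it has become a standard test
for exact solvability~\cite{CKS}.

A superpotential $W=W(x,a)$ with a parameter~$a$ defines the partner potentials
$V_\pm:=W^2\pm\hbar W_x$.
It is called \emph{additive} (or translationally) \emph{shape invariant}
if the Darboux transformation from~$V_-$ to~$V_+$ reduces to shifts of the parameter
and of the energy,
\begin{gather}\label{eq:SI}
W^2(x,a)+\hbar W_x(x,a)=W^2(x,a+\hbar)-\hbar W_x(x,a+\hbar)+\hbar R(a).
\end{gather}
The problem of finding all shape invariant potentials is stated as open
in \cite[Sections~III and~VIII]{BDG} and \cite[Section~1]{CKS};
see also the questions at the end of~\cite{Ram}.

The classifications available so far rest on an ansatz for~$W$.
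Infeld and Hull assumed a finite expansion in powers of the parameter
and obtained what are now called the \emph{conventional} superpotentials.
Bougie, Gangopadhyaya and Mallow~\cite{BGM} showed that these exhaust
the solutions of~\eqref{eq:SI} that do not involve~$\hbar$.
They also derived a hierarchy of equations for the coefficients of a formal expansion in~$\hbar$.
Solutions involving~$\hbar$ were found by Quesne~\cite{Que}
and by Odake and Sasaki~\cite{OS} as rational extensions of conventional ones.
According to~\cite{MGBR}, every known solution of this kind tends to a conventional
superpotential, its \emph{kernel}, as $\hbar\to0$, and has the spectrum of the kernel.
A separate line of work replaces the shift of the parameter by a scaling~\cite{BDG,KS}.
It contains the self-similar potentials of Shabat~\cite{Sha} and Spiridonov~\cite{Spi},
while its general members were constructed as formal series and studied numerically.

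We use no ansatz.
Some link between different values of~$a$ is nevertheless needed,
since otherwise~\eqref{eq:SI} is solved by placing an arbitrary Crum sequence~\cite{Cru}
on each orbit of the shift.
We only require that $W$ be holomorphic and $O(|a|)$ for $x$ near some point
and for large~$a$ in an arbitrarily narrow sector around the positive semiaxis.
Such superpotentials are called \emph{tempered}.
In Section~\ref{sec:Class} we show that linear growth is the natural bound,
and we invert the operator through which $W_x$ enters~\eqref{eq:SI}.

Section~\ref{sec:Local} contains the complete classification of tempered superpotentials.
By Theorem~\ref{thm:Local}, the functions $W(0,a)$ and~$R(a)$ can be prescribed arbitrarily,
and they determine~$W$.
Hence the conventional superpotentials and their isospectral extensions are far from
exhausting the solutions of~\eqref{eq:SI}, and nonconventional kernels do occur.
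The idea of reading the shape invariance condition as an evolution equation in~$x$
underlies the numerical scheme for the scaling case in~\cite[Section~IV]{BDG},
where the required inversion is a convergent alternating series.
For shifts, this series diverges in general, and the evolution loses a derivative in~$a$.
We overcome these obstacles with a Lindel\"of integral~\cite{Lin}
and with weighted norms of the type used by Nagumo and Walter
for the Cauchy--Kovalevskaya theorem~\cite{Wal}.

Section~\ref{sec:Global} deals with families that are regular on the whole line
and have unbroken supersymmetry.
Here the appropriate second datum is the node of the first excited state.
Theorem~\ref{thm:Global} shows that, for sublinear growth and bounded nodes,
the only condition on real data is $R>0$.
In Section~\ref{sec:Osc} we deduce that all even confining polynomial potentials
are shape invariant.
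The eigenvalue asymptotics needed for this is derived in Appendix~\ref{sec:App}.
The limits of our results are listed in Section~\ref{sec:Conclusion}.

Throughout the paper, $0<\hbar\leqslant1$, $\T g(a):=g(a+\hbar)$ and $\D:=(\T-1)/\hbar$.
In this notation the equation~\eqref{eq:SI} reads
\begin{gather}\label{eq:Evol}
(1+\T)W_x=\D(W^2)+R.
\end{gather}

\section{The class of tempered superpotentials}\label{sec:Class}

By a \emph{sector} we mean a set of the form
\[
S(b,\kappa):=\{a\in\mathbb C\colon|\Im a|<\kappa(\Re a-b)\},\quad b\geqslant1,\quad 0<\kappa\leqslant1.
\]
Functions that agree on a sector are identified.
Denote by $\mathcal A$, $\mathcal A_0$ and~$\mathcal B$ the spaces of the resulting germs of
holomorphic functions that are $O(|a|)$, $o(|a|)$ and $O(1)$, respectively.
For some $c>0$, the disk of radius $c|a|$ around any $a\in S(2b,\kappa/2)$ lies in~$S(b,\kappa)$.
By Cauchy's estimate, the derivatives of germs from $\mathcal A$, $\mathcal A_0$ and~$\mathcal B$
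are therefore $O(1)$, $o(1)$ and~$O(1/|a|)$. We use this without further mention.

A solution~$W$ of~\eqref{eq:SI} is \emph{tempered} if it is holomorphic and uniformly $O(|a|)$
on $\{|x|<X\}\times S$ for some $X>0$ and some sector~$S$.
Solutions that agree on a set of this form are identified.
The base point $x=0$ is no restriction since \eqref{eq:SI} admits shifts of~$x$.
We call~$W$ \emph{sublinear} if for \emph{every} $X>0$ it is holomorphic and uniformly $o(|a|)$
on $\{|x|<X\}\times S$, where $S$ may depend on~$X$.

The conventional superpotentials have the form $a\chi_1(x)+\chi_2(x)+{\rm const}/a$.
The extensions from~\cite{OS,Que} add to them logarithmic $x$-derivatives of polynomials in~$a$.
All of these are tempered near a generic point~$x$.
The scaling case is considered in Corollary~\ref{cor:Scaling}.

The following transformations preserve the form of~\eqref{eq:SI} and both growth conditions:
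\begin{gather}\label{eq:ScaleX}
\tilde W(x,a)=rW(rx,a),\quad \tilde R=r^2R,\quad r>0,\\
\label{eq:ScaleA}
\tilde W(x,a)=\hbar^{-1}W(x,\hbar a),\quad \tilde R(a)=\hbar^{-1}R(\hbar a),\quad \tilde\hbar=1.
\end{gather}

The next assertion is not needed later, but it explains the choice of the growth bound.

\begin{proposition}
Let $\hbar=1$, let the functions $W_n:=W(\cdot,a+n)$, $n\in\mathbb N_0$, be real and of class~$C^1$
on an open interval~$J$, and let $R(a+n)\geqslant0$.
Then $W_n=O(n)$ in $L^2_{\rm loc}(J)$.
\end{proposition}

\begin{proof}
Summing~\eqref{eq:SI} gives
$W_n^2-W_n'+\sum_{j<n}R(a+j)=W_0^2-W_0'+2\sum_{j<n}W_j'$.
We multiply this by~$\chi^2$ with a real $\chi\in C_c^\infty(J)$ and integrate by parts.
The norms $y_n:=\|\chi W_n\|_{L^2}$ then satisfy $y_n^2\leqslant C+C\sum_{j\leqslant n}y_j$,
whence $\max_{j\leqslant n}y_j=O(n)$.
\end{proof}

Fix~$\kappa$ and the cone $\mathcal K:=\{s\colon|\Im s|\leqslant\frac\kappa4\Re s\}$.
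Let $\Gamma\subset\mathcal K$ consist of the rays $\frac12+t(1\pm{\rm i}\kappa/4)$, $t\geqslant0$.
It comes from infinity along the upper ray and leaves along the lower one. Put
\begin{gather}\label{eq:P}
\PP g(a):=g(a)+\frac1{2\rm i}\int_\Gamma\frac{g(a+\hbar s)}{\sin\pi s}\,\dd s.
\end{gather}

\begin{lemma}\label{lem:P}
Let $U\subset\mathbb C$ be open and $U+\mathcal K\subset U$.
On holomorphic functions in~$U$ that are bounded by a polynomial in~$|a|$,
the operator~$\PP$ is the two-sided inverse of~$1+\T$.
\end{lemma}

\begin{proof}
The kernel $1/\sin\pi s$ decays exponentially on~$\Gamma$.
Hence $\PP$ preserves this space of functions and commutes with~$\T$.
Let $I(a)$ be the integral term in~\eqref{eq:P}.
Then $-I(a+\hbar)$ is the same integral taken over $\Gamma+1$.
The only pole between the two contours is $s=1$, so $I(a)+I(a+\hbar)=-g(a+\hbar)$.
This means that $(1+\T)\PP g=g$.
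\end{proof}

\section{Classification of tempered superpotentials}\label{sec:Local}

We solve~\eqref{eq:Evol} under the side condition
\begin{gather}\label{eq:Side}
W(\xi(a),a)+W(\xi(a),a+\hbar)=v(a)
\end{gather}
with given functions~$\xi$ and~$v$.
The case $\xi=0$ is used in this section, and the case $v=0$ in the next one.

Fix $S=S(b,\kappa)$, $r>0$ and a holomorphic function~$\xi$ on~$S$ with
\begin{gather}\label{eq:Xi}
|\xi(a)|\leqslant r/8,\quad |a\xi'(a)|\leqslant r/8.
\end{gather}
The function $\sigma(a):=1-(b+|\Im a|/\kappa)/\Re a$ takes values in $(0,1)$ on~$S$
and vanishes on~$\p S$. Set
\[
d_1:=\sigma(a)-\frac{|x-\xi(a)|}r,\quad d_2:=\frac14-\frac{|x|}r,\quad d:=\min(d_1,d_2),\quad
\Omega:=\{(x,a)\in\mathbb C\times S\colon d>0\}.
\]
If $\sigma>3/8$, then $d=d_2$. Since $\sigma>1/2$ on $S(2b,\kappa/2)$, we have
\begin{gather}\label{eq:Product}
\{|x|<r/4\}\times S(2b,\kappa/2)\subset\Omega\subset\{|x|<r/4\}\times S.
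\end{gather}
Let $\mathcal E$ be the Banach space of holomorphic functions on~$\Omega$ with finite norm
\[
\|U\|:=r\sup_\Omega\max\big(|U|/|a|,\ d^{1/2}|U_a|\big).
\]

\begin{lemma}\label{lem:Exist}
There are $\varepsilon,\rho>0$, depending only on~$\kappa$, with the following property.
If $v$ and~$R$ are holomorphic on~$S$ and
\begin{gather}\label{eq:Small}
\max\big(r|v/a|,\ r|v'|,\ r^2|R/a|,\ r^2|R'|\big)\leqslant\varepsilon\quad\mbox{on}\ S,
\end{gather}
then the problem \eqref{eq:Evol}, \eqref{eq:Side} has exactly one solution $W\in\mathcal E$
with $\|W\|\leqslant\rho$.
\end{lemma}

\begin{proof}
Using~\eqref{eq:ScaleX}, we set $r=1$. The constants~$C$ below depend only on~$\kappa$.
We first establish three properties of~$d$ at a point $(x,a)\in\Omega$.

(a) \emph{If $s\in\mathcal K$, then $d(x,a+s)\geqslant d(x,a)$.}
Consider the path $a_t=a+ts$, $t\geqslant0$, which lies in~$S$.
Where $\sigma(a_t)>3/8$, the function $d=d_2$ is constant.
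Where $\sigma(a_t)<1/2$, we have for almost all~$t$ that
\[
\frac{\dd}{\dd t}\sigma(a_t)\geqslant\Big(\frac34-\sigma(a_t)\Big)\frac{\Re s}{\Re a_t}
\geqslant\frac{\Re s}{4\Re a_t}\geqslant\frac{|s|}{8|a_t|}\geqslant\Big|\frac{\dd}{\dd t}\xi(a_t)\Big|,
\]
so $d_1$ does not decrease. Thus $d$ is locally nondecreasing along the entire path.

(b) \emph{If $|a'-a|\leqslant\kappa\,d(x,a)|a|/12$, then $a'\in S$ and $d(x,a')\geqslant d(x,a)/2$.}
On~$S$ we have $|a|\leqslant\sqrt2\Re a$, so the local Lipschitz constant of $d(x,\cdot)$
is at most $3/(\kappa|a|)$.
On the segment $[a,a']$ the modulus stays above $|a|/2$,
and hence $d$ drops by at most $d(x,a)/2$.
The segment cannot reach~$\p S$ since $\sigma\geqslant d$.

(c) \emph{If $x_t=x+t(\xi(a)-x)$, $0\leqslant t\leqslant1$, then
$d(x_t,a)\geqslant\frac16\big(d(x,a)+t|x-\xi(a)|\big)$.}
Indeed, $d_1(x_t,a)=d_1(x,a)+t|x-\xi(a)|$.
The function~$d_2$ is concave, $d_2\leqslant1/4$ and $d_2(\xi(a))\geqslant1/8$. Therefore,
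\[
d_2(x_t)\geqslant(1-t)d_2(x)+t/8\geqslant d_2(x)/4+t/16,
\]
and it remains to note that $|x-\xi(a)|\leqslant3/8$.

Property~(a) and the inequality $|a+\hbar s|\leqslant|a|(1+|s|)$ show that
the operator~$\PP$, acting in~$a$, has norm at most~$C$ on~$\mathcal E$.
By Lemma~\ref{lem:P}, it inverts $1+\T$ there.

Take $U,Z\in\mathcal E$ of norm one and put
\[
F:=\D(UZ)=\int_0^1(UZ)_a(x,a+\hbar t)\,\dd t,\qquad G:=\int_{\xi(a)}^xF(x',a)\,\dd x'.
\]
The last integral is taken over a segment, which stays in~$\Omega$ by~(c).
Property~(a) gives $|F|\leqslant4|a|d^{-1/2}$.
Then (b) and Cauchy's estimate give $|F_a|\leqslant Cd^{-3/2}$.
Since $G_a=\int_\xi^xF_a\,\dd x'-\xi'F(\xi,a)$, we obtain from~(c) and~\eqref{eq:Xi} that
\[
|G|\leqslant C|a|\int_0^{3/8}\tau^{-1/2}\,\dd\tau,\qquad
|G_a|\leqslant C\int_0^\infty(d+\tau)^{-3/2}\,\dd\tau+Cd^{-1/2}.
\]
Hence $\|G\|\leqslant C$.
The symmetric bilinear map $\mathrm B(U,Z):=\PP G$ thus satisfies
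$\|\mathrm B(U,Z)\|\leqslant C_1\|U\|\|Z\|$ on~$\mathcal E$, where $C_1$ depends only on~$\kappa$.

Integrating~\eqref{eq:Evol} from~$\xi(a)$ to~$x$ and applying~$\PP$, we see that
for $W\in\mathcal E$ the problem is equivalent to the equation
\[
W=W^0+\mathrm B(W,W),\quad\mbox{where}\quad W^0:=\PP\big(v+(x-\xi)R\big).
\]
By~\eqref{eq:Xi} and~\eqref{eq:Small}, $\|W^0\|\leqslant C\varepsilon$.
Choose $\rho=1/(4C_1)$ and then~$\varepsilon$ with $C\varepsilon\leqslant\rho/2$.
The right-hand side maps the ball $\|W\|\leqslant\rho$ into itself
with Lipschitz constant~$1/2$.
\end{proof}

\begin{theorem}\label{thm:Local}
The map $W\mapsto(w,R)$, where $w:=W(0,\cdot)$, is a bijection from the set of tempered
shape invariant superpotentials onto $\mathcal A\times\mathcal A$.
Its inverse is given by the convergent series
\begin{gather}\label{eq:Series}
W=\sum_{k=0}^\infty c_k(a)x^k,\quad c_0=w,\quad
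c_{k+1}=\frac1{k+1}\PP\Big(\delta_{k0}R+\D\sum_{i+j=k}c_ic_j\Big).
\end{gather}
\end{theorem}

\begin{proof}
Let $W$ be tempered. Its Taylor coefficients~$c_k$ belong to~$\mathcal A$.
Since $\p_a(W^2)=O(|a|)$, the equation~\eqref{eq:Evol} shows that $R\in\mathcal A$.
Expanding~\eqref{eq:Evol} in~$x$ and applying Lemma~\ref{lem:P}, we get~\eqref{eq:Series}.
Thus the map is injective.

Conversely, let $w,R\in\mathcal A$. Put $\xi=0$ and $v=(1+\T)w$.
On a suitable sector, the condition~\eqref{eq:Small} holds for small~$r$.
The solution from Lemma~\ref{lem:Exist} is tempered by~\eqref{eq:Product},
and $W(0,\cdot)=\PP v=w$.
\end{proof}

\begin{corollary}\label{cor:Kernel}
Let $w$ and~$g$ not depend on~$\hbar$, let $w,g'\in\mathcal A$, and let $R=\D g$.
The corresponding superpotentials are defined on a common set $\{|x|<X\}\times S$.
As $\hbar\to0$, they converge there locally uniformly to the holomorphic solution of
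\begin{gather}\label{eq:Euler}
2\p_xW_0=\p_a(W_0^2+g),\quad W_0(0,a)=w(a).
\end{gather}
If $w=0$ and $g'''\not\equiv0$, then the kernel~$W_0$ is not conventional.
\end{corollary}

\begin{proof}
The condition~\eqref{eq:Small} holds with the same $b$, $\kappa$ and~$r$ for all~$\hbar$,
and $\rho$ does not depend on~$\hbar$.
The superpotentials therefore form a normal family.
Passing to the limit in~\eqref{eq:Evol} shows that each limit point solves~\eqref{eq:Euler},
and \eqref{eq:Euler} determines all Taylor coefficients in~$x$.
If $w=0$, then $\p_a^2\p_xW_0(0,a)=g'''(a)/2$.
This derivative vanishes identically for conventional superpotentials.
\end{proof}

The equation~\eqref{eq:Euler} is the Euler equation of~\cite{BGM}.
Thus each of its solutions with data $w,g'\in\mathcal A$
is the kernel of an exact solution of~\eqref{eq:SI}.

\begin{proposition}\label{pro:Sublinear}
For any $\xi\in\mathcal B$ and $v,R\in\mathcal A_0$, the problem
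\eqref{eq:Evol}, \eqref{eq:Side} has a unique sublinear solution.
\end{proposition}

\begin{proof}
Fix~$\kappa$ such that the data and their derivatives obey the growth conditions
on a sector of slope~$\kappa$.
For every large~$r$, the conditions~\eqref{eq:Xi} and~\eqref{eq:Small} hold
as soon as $b\geqslant b(r)$.
Decreasing~$r$ or increasing~$b$ can only decrease $d$, $\Omega$ and the norm.
By the uniqueness in Lemma~\ref{lem:Exist}, the solutions for $(r,b)$ and $(r',b')$ both restrict
to the solution for $(\min(r,r'),\max(b,b'))$.
They therefore define a single function~$W$, and
$|W|\leqslant\rho|a|/r$ on $\{|x|<r/4\}\times S(2b(r),\kappa/2)$ for every large~$r$.
All sufficiently distant points of a sector of slope $\kappa/4$ lie in $S(2b(r),\kappa/2)$.
Hence $W$ is sublinear.

Given two sublinear solutions, fix a large~$r$ and then a sufficiently small~$\kappa$.
The norms of both solutions tend to zero as $b\to\infty$,
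so the solutions coincide by Lemma~\ref{lem:Exist}.
\end{proof}

\begin{corollary}
If $w,R\in\mathcal A_0$, then for each~$a$ from some sector the sum of the series~\eqref{eq:Series}
extends to a meromorphic function of $x\in\mathbb C$.
\end{corollary}

\begin{proof}
We use the familiar fact that Darboux transformations preserve trivial monodromy, cf.~\cite{DG}.
Fix a disk $|x|<X$.
Call a potential~$V$ good if it is meromorphic there with at most double poles and,
for each~$z$, all solutions of $-\hbar^2y''+Vy=zy$ are meromorphic.
By Proposition~\ref{pro:Sublinear} and Theorem~\ref{thm:Local},
$V_-(\cdot,a+n\hbar)$ is holomorphic in the disk, and thus good, for large~$n$.

Suppose that $V_-(\cdot,a+\hbar)$, and hence $V_+(\cdot,a)$, is good.
The function $\phi=\exp(\hbar^{-1}\int_0^xW)$ solves the equation for~$V_+$ with $z=0$.
Hence $W=\hbar\phi'/\phi$ is meromorphic with simple poles.
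For $z\ne0$, the operator $W-\hbar\p_x$ maps the solutions for~$V_+$
onto the solutions for~$V_-$, which are then meromorphic.
By continuity the monodromy is also trivial for $z=0$, and all singular points are regular.
Thus $V_-(\cdot,a)$ is good, and descending induction on~$n$ completes the proof.
\end{proof}

\section{Regular families on the line}\label{sec:Global}

From now on $\hbar=1$, which can be achieved by~\eqref{eq:ScaleA}.
A \emph{regular family} is a real-analytic solution
$W\colon\mathbb R\times[0,\infty)\to\mathbb R$ of~\eqref{eq:SI} with unbroken supersymmetry,
\[
\psi_a:=\exp\Big(-\int_0^xW(x',a)\,\dd x'\Big)\in L^2(\mathbb R)\quad\mbox{for all}\quad a\geqslant0.
\]
The operator $-\p_x^2+V_-(\cdot,a)$ is nonnegative on $C_c^\infty(\mathbb R)$.
A semibounded operator of this form is in the limit point case at both ends~\cite{Har}.
Its closure~$H(a)$ is therefore self-adjoint and has only simple eigenvalues.
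The following lemma collects standard facts, see \cite{CKS,Dei,Tka}.

\begin{lemma}\label{lem:Spec}
Let $W$ be a regular family. Then $R>0$.
The function $f:=W(\cdot,a)+W(\cdot,a+1)$ has exactly one real zero~$\xi(a)$.
It is real-analytic in~$a$ and is the node of the first excited state of~$H(a)$.
The spectrum of~$H(a)$ below $\sum_{j\geqslant0}R(a+j)\leqslant\infty$ consists of the eigenvalues
\begin{gather}\label{eq:Levels}
E_n(a)=\sum_{j=0}^{n-1}R(a+j),\quad n\in\mathbb N_0.
\end{gather}
\end{lemma}

\begin{proof}
Let $A$ be the closure of the operator $\p_x+W(\cdot,a)$ defined on $C_c^\infty(\mathbb R)$.
Essential self-adjointness gives $A^*A=H(a)$ and $AA^*=H(a+1)+R(a)$,
and $\ker H(a)$ is spanned by~$\psi_a$.
Since $A^*\psi_{a+1}=f\psi_{a+1}$, we get $R(a)\|\psi_{a+1}\|_{L^2}^2=\|f\psi_{a+1}\|_{L^2}^2$.
The identity $f\equiv0$ would give $\psi_a\psi_{a+1}\equiv1\notin L^1(\mathbb R)$.
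Hence $R(a)>0$.

The eigenfunction $f\psi_{a+1}$ of~$H(a)$ is orthogonal to~$\psi_a$, so $f$ has a zero.
By~\eqref{eq:Evol}, $f_x=R+f\,\D W$, which is positive at each zero of~$f$.
The zero is therefore unique and simple, and it depends analytically on~$a$.

The operators $A^*A$ and~$AA^*$ are unitarily equivalent on the orthogonal complements
of their kernels~\cite{Dei}, and $AA^*\geqslant R(a)>0$.
Thus $H(a)$ is unitarily equivalent to $0\oplus(H(a+1)+R(a))$ with one-dimensional first summand.
Iterating gives the last assertion.
\end{proof}

Denote by~$\mathcal R$ the class of regular families that extend, for large~$a$,
to sublinear solutions and whose nodes~$\xi$ have germs in~$\mathcal B$.

\begin{theorem}\label{thm:Global}
The map $W\mapsto(\xi,R)$ is a bijection from~$\mathcal R$ onto the set of all pairs
of real-analytic functions $\xi\colon[0,\infty)\to\mathbb R$ and $R\colon[0,\infty)\to(0,\infty)$
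with germs in~$\mathcal B$ and~$\mathcal A_0$, respectively.
If $\xi=0$, then $W$ is odd in~$x$.
\end{theorem}

\begin{proof}
For $W\in\mathcal R$, the equation~\eqref{eq:Evol} gives $R\in\mathcal A_0$,
and \eqref{eq:Side} holds with $v=0$.
The injectivity follows from Proposition~\ref{pro:Sublinear} and analytic continuation.
If $\xi=0$, then $-W(-x,a)$ is an element of~$\mathcal R$ with the same data, so $W$ is odd.

Now let a pair $(\xi,R)$ be given, and let $W$ be the sublinear solution with $v=0$.
By uniqueness, it is real for real arguments.
Fix $X>\sup_{a\geqslant0}|\xi(a)|$.
For some $a_0>0$, the function~$W$ is real-analytic on $(-X,X)\times[a_0,\infty)$
and satisfies~\eqref{eq:SI} and~\eqref{eq:Side} there.
We extend it to $a\geqslant\max(a_0-1,0)$.
For such~$a$, let $\phi$ solve
\[
\phi_{xx}=\big(V_-(x,a+1)+R(a)\big)\phi,\qquad
\phi=1,\quad \phi_x=-W(\xi(a),a+1)\quad\mbox{at}\quad x=\xi(a).
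\]
Put $\psi:=\exp\big(-\int_{\xi(a)}^xW(x',a+1)\,\dd x'\big)$ and $p:=\phi/\psi$.
Since $\psi_{xx}=V_-(x,a+1)\psi$, we have
\begin{gather}\label{eq:Ratio}
(\psi^2p_x)_x=R(a)\psi^2p,\qquad p=1,\quad p_x=0\quad\mbox{at}\quad x=\xi(a).
\end{gather}
As $R(a)>0$, it follows that $p\geqslant1$ and that $\psi^2p_x$ is strictly increasing.
In particular, $\phi>0$.
The function $\phi_x/\phi$ is real-analytic in~$(x,a)$.
When substituted for $W(\cdot,a)$, it satisfies~\eqref{eq:SI} and~\eqref{eq:Side}.
These two conditions form a Cauchy problem for a Riccati equation,
so $\phi_x/\phi=W$ for $a\geqslant a_0$. This is the required extension.

Finitely many such steps reach $a=0$.
The extensions for different~$X$ agree by analyticity,
and we obtain a solution on $\mathbb R\times[0,\infty)$.
The equation~\eqref{eq:Ratio} now holds on the whole line, and $\psi_a$ is proportional to~$1/\phi$.
With $x_1:=\xi(a)+1$, we get
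\[
\int_{x_1}^\infty\frac{\dd x}{\phi^2}=\int_{x_1}^\infty\frac1{\psi^2p_x}\,\frac{p_x}{p^2}\,\dd x
\leqslant\frac1{(\psi^2p_x)(x_1)}<\infty.
\]
The integral near~$-\infty$ is estimated in the same way. Hence $W\in\mathcal R$.
\end{proof}

For example, $\mathcal R$ contains families of even potentials whose entire spectra are
\[
E_n(a)=(a+n+1)^\gamma-(a+1)^\gamma\quad\mbox{for any}\quad\gamma\in(0,2),
\qquad\mbox{or}\qquad E_n(a)=\ln\frac{a+n+1}{a+1}.
\]
We also obtain the convergence and the global regularity of the series from~\cite{BDG,KS}.

\begin{corollary}\label{cor:Scaling}
Let $0<q<1$. For any functions $\mathsf w$ and~$\mathsf R$ holomorphic near $t=0$, the problem
\[
\mathsf W^2(x,t)+\mathsf W_x(x,t)=\mathsf W^2(x,qt)-\mathsf W_x(x,qt)+\mathsf R(t),\quad
\mathsf W(0,t)=\mathsf w(t)
\]
has a unique solution holomorphic near $(0,0)$.
Suppose in addition that $\mathsf w=0$ and that $\mathsf R$ is real-analytic on $[0,t_0]$
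and positive on $(0,t_0]$. Then $\mathsf W(x,t_0q^a)$ extends to an element of~$\mathcal R$.
\end{corollary}

\begin{proof}
Consider the Banach algebra of bounded holomorphic functions on a small disk $|t|<\delta$
and the operator $\T_qg(t):=g(qt)$.
By the Schwarz lemma, $1+\T_q$ has the bounded inverse
$g\mapsto g(0)/2+\sum_{n\geqslant0}(-1)^n\big(g(q^nt)-g(0)\big)$.
The problem is thus a Cauchy problem for the polynomial ordinary differential equation
$\mathsf W_x=(1+\T_q)^{-1}\big((\T_q-1)\mathsf W^2+\mathsf R\big)$ in this algebra.
This proves the first assertion.
The function $\mathsf W(x,t_0q^a)$ is a tempered solution of~\eqref{eq:SI}.
Under the additional assumptions, Theorem~\ref{thm:Local} identifies it
with the element of~$\mathcal R$ that has the data $\xi=0$ and $R(a)=\mathsf R(t_0q^a)$.
\end{proof}

\section{Shape invariance of anharmonic oscillators}\label{sec:Osc}

Whether an even potential belongs to a family from~$\mathcal R$ can be read off from its spectrum.

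\begin{proposition}\label{pro:Criterion}
Let $V$ be real, even and continuous on~$\mathbb R$, and let $-\p_x^2+V$ be bounded below
with purely discrete spectrum $\lambda_0<\lambda_1<\cdots$.
Then $V=V_-(\cdot,0)+\lambda_0$ for some $W\in\mathcal R$ if and only if
there is a positive real-analytic function~$R$ on $[0,\infty)$ with germ in~$\mathcal A_0$ such that
\begin{gather}\label{eq:Interp}
R(n)=\lambda_{n+1}-\lambda_n,\quad n\in\mathbb N_0.
\end{gather}
In this case, $W$ can be chosen odd in~$x$.
\end{proposition}

\begin{proof}
The necessity follows from Lemma~\ref{lem:Spec}.
Conversely, let $W\in\mathcal R$ correspond to $(0,R)$.
The potential $\tilde V:=V_-(\cdot,0)+\lambda_0$ is even.
Since $\sum_nR(n)=\infty$, its spectrum is exactly $\{\lambda_n\}$.
For both~$V$ and~$\tilde V$, the Neumann and Dirichlet problems on $[0,\infty)$
then have the spectra $\{\lambda_{2n}\}$ and~$\{\lambda_{2n+1}\}$.
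By the theorem of Borg and Marchenko, a real potential on the half-line
that is in the limit point case at infinity and has purely discrete spectrum
is determined by these two spectra, see~\cite{GS1}.
Hence $\tilde V=V$.
\end{proof}

\begin{theorem}\label{thm:Osc}
Let $V$ be a nonconstant real even polynomial with positive leading coefficient.
Then there is a family $W\in\mathcal R$, odd in~$x$, such that $V=V_-(\cdot,0)+\lambda_0$.
\end{theorem}

\begin{proof}
For a quadratic~$V$, a constant~$R$ satisfies~\eqref{eq:Interp}.
Let $\deg V=2m\geqslant4$.
Using~\eqref{eq:ScaleX} and a shift of the energy, we assume that $V$ is monic and $V(0)=0$.
Take the function~$R_0$ from Lemma~\ref{lem:Gaps} below.
For a large~$N$ it is analytic and positive on $[N,\infty)$.
Since $a+N{\rm e}^{-a/N}\geqslant N$ for $a\geqslant0$, the function
$R_1(a):=R_0(a+N{\rm e}^{-a/N})$ is analytic and positive on $[0,\infty)$.
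Its germ lies in~$\mathcal A_0$, and $R_1(n)-R_0(n)$ is exponentially small.
Thus, for some $c>0$,
\[
\epsilon_n:=\ln\frac{\lambda_{n+1}-\lambda_n}{R_1(n)}=O({\rm e}^{-2cn}).
\]
The entire function
\[
e(a):=\sum_{n=0}^\infty\epsilon_n{\rm e}^{c(n-a)}\frac{\sin\pi(a-n)}{\pi(a-n)}
\]
is real on the real axis, and $e(n)=\epsilon_n$.
It satisfies $|e(a)|\leqslant C{\rm e}^{\pi|\Im a|-c\Re a}$,
so it is bounded on sectors of slope at most~$c/\pi$.
Proposition~\ref{pro:Criterion} therefore applies with $R:=R_1\exp e$.
\end{proof}

\begin{remark}
The equation $y''=(x^4-z)y$ has no nonzero Liouvillian solution for any~$z$,
by the criterion for polynomial coefficients in~\cite{AB}.
Thus real-analytic, tempered additive shape invariance does not imply solvability in closed form.
\end{remark}

\begin{remark}
For the family from Theorem~\ref{thm:Osc} we have $V_-(0,0)=-W_x(0,0)$,
and $(1+\T)W_x(0,\cdot)=R$.
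The integral~\eqref{eq:P} equals the Abel sum of the series $\sum_n(-1)^ng(a+n)$.
Hence $\lambda_0-V(0)$ is the Abel sum of $\sum_n(-1)^n(\lambda_{n+1}-\lambda_n)$.
This agrees with the trace formula of Gesztesy and Simon~\cite{GS2}
and provides an independent check.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

On tempered functions, the additive shape invariance condition is a well-posed
evolution equation in~$x$.
Its general solution~\eqref{eq:Series} contains two arbitrary functions of the parameter,
and it includes the conventional, rationally extended and scaling superpotentials.
The shortness of the known lists is thus due to the ansatzes behind them.
Requiring regularity on the line and unbroken supersymmetry does not restore rigidity.
By Theorem~\ref{thm:Global}, both arbitrary functions survive,
and the resulting class contains all even anharmonic oscillators.

Our results have the following limits.
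Theorem~\ref{thm:Local} is local in~$x$, and it does not cover nontempered dependence
on the parameter, such as nonconstant periodic dependence.
Theorem~\ref{thm:Global} assumes sublinear growth and bounded nodes.
For data of exactly linear growth, which is typical for potentials on a finite interval,
we have not determined the maximal interval of regularity.
Finally, we do not know whether Theorem~\ref{thm:Osc} holds for all confining polynomials,
since our proof uses the evenness through the two-spectra theorem.

\appendix

\section{Level spacings of even polynomial potentials}\label{sec:App}

Exponentially small corrections to the Bohr--Sommerfeld rule are well known
from the exact WKB analysis of the quartic oscillator~\cite{BPV}.
We derive the version needed above from results of Sibuya.

\begin{lemma}\label{lem:Gaps}
Let $V$ be a real even monic polynomial of degree $2m\geqslant4$ with $V(0)=0$.
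There are $C,c>0$ and a function~$R_0$, holomorphic on a sector and real on its real points, such that
\[
R_0(a)=Ca^{\frac{m-1}{m+1}}(1+o(1)),\qquad \lambda_{n+1}-\lambda_n=R_0(n)+O({\rm e}^{-cn}).
\]
\end{lemma}

\begin{proof}
Put $\mu:=(m+1)/(2m)$ and $\omega:={\rm e}^{{\rm i}\pi/(m+1)}$.
We use the following facts from \cite[Theorems~6.1 and~19.1 and pp.~116--118]{Sib},
which are summarized in \cite[Section~2]{Shi}.
Let $Q$ be a monic complex polynomial of degree~$2m$ with $Q(0)=0$.
The solutions of $Y''=(Q(t)+\lambda)Y$ that decay as $t\to+\infty$ form a line.
It is spanned by an entire function $Y_Q(t,\lambda)$, which is real for real $Q$, $t$ and~$\lambda$.
As $\lambda\to\infty$ in any sector $|\arg\lambda|\leqslant\pi-\delta$, we have
\begin{gather}\label{eq:Sibuya}
\ln Y_Q(0,\lambda)=K\lambda^\mu(1+o(1)),\qquad
\frac{Y_Q'(0,\lambda)}{Y_Q(0,\lambda)}=-\lambda^{1/2}(1+o(1)),
\end{gather}
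with a holomorphic branch of the logarithm and a constant $K>0$ depending only on~$m$.
With $Q_k(t):=\omega^{2k}V(\omega^kt)$, the functions
\[
y_k(x,z):=Y_{Q_k}(\omega^{-k}x,-\omega^{2k}z)
\]
solve $y''=(V-z)y$ and decay along the rays $\arg x=k\pi/(m+1)$.
The Wronskians ${\rm Wr}(y_k,y_{k+1})$ are nonzero constants independent of~$z$.

Let $z\to\infty$ in a narrow sector around the positive semiaxis, and let $1\leqslant k\leqslant m$.
Then $-\omega^{2k}z=z{\rm e}^{{\rm i}\varphi_k}$, where $\varphi_k=2\pi k/(m+1)-\pi$ and
$|\mu\varphi_k|\leqslant\pi(m-1)/(2m)<\pi/2$.
By~\eqref{eq:Sibuya},
\[
|y_k(0,z)|\geqslant{\rm e}^{c|z|^\mu},\qquad
u_k:=\frac{y_k'(0,z)}{y_k(0,z)}={\rm i}z^{1/2}(1+o(1)).
\]
Here and below, $c$ denotes various positive constants.
Since $u_{k+1}-u_k={\rm Wr}(y_k,y_{k+1})/(y_ky_{k+1})|_{x=0}$,
summation gives $u_m-u_1=O({\rm e}^{-c|z|^\mu})$.
For real~$z$, the function $\overline{y_1(-\bar x,z)}$ solves the same equation
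and decays along the same ray as~$y_m$.
Hence $u_m=-\bar u_1$, so $2\Re u_1=u_1-u_m$ and
\begin{gather}\label{eq:Arg}
\arg u_1=\pi/2+O({\rm e}^{-cz^\mu})\quad\mbox{as}\quad z\to+\infty.
\end{gather}

Set $\eta:=y_1/{\rm Wr}(y_0,y_1)$, and let $x$ be real and $z$ be large and positive.
Since $y_0$ is real, ${\rm Wr}(y_0,\Im\eta)=0$.
Moreover, $\Im\eta\not\equiv0$ because $u_1$ is not real.
Thus $\Im\eta$ is a nonzero multiple of~$y_0$.
As $V$ is even, $z$ is an eigenvalue if and only if $y_0(0,z)y_0'(0,z)=0$,
that is, if and only if $\eta(0,z)$ or $\eta'(0,z)$ is real.

The function
\[
\Phi(z):=\frac{\rm i}2\Big(\ln\eta(0,z)-\overline{\ln\eta(0,\bar z)}\Big)
=K\cos\Big(\frac\pi{2m}\Big)z^\mu(1+o(1))
\]
is holomorphic on a sector and equals $-\arg\eta(0,z)$ for real~$z$.
The function~$\Psi$ built in the same way from $\eta'(0,z)$ has the same asymptotics.
By Cauchy's estimate, both increase strictly for large real~$z$.
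The large eigenvalues are exactly the points where $\Phi\in\pi\mathbb Z$ or $\Psi\in\pi\mathbb Z$.
By~\eqref{eq:Arg}, the branches can be chosen so that
$\Psi=\Phi-\pi/2+O({\rm e}^{-cz^\mu})$ on the real axis.
The two series of eigenvalues therefore interlace, and for some integer~$n_0$
\[
\Phi(\lambda_n)=\frac\pi2(n+n_0)+O({\rm e}^{-cn}).
\]

In the variable~$z^\mu$, the function~$\Phi$ is asymptotically linear.
By Rouch\'e's theorem, it has a holomorphic inverse on a smaller sector,
which is real on the real axis.
Put $\Lambda(a):=\Phi^{-1}(\pi(a+n_0)/2)$.
Then $\Lambda(a)=C'a^{1/\mu}(1+o(1))$ with $C'>0$, and on a still smaller sector
$\Lambda'(a)=Ca^{1/\mu-1}(1+o(1))$ with $C=C'/\mu$.
It follows that $\lambda_n=\Lambda(n)+O({\rm e}^{-cn})$.
Since $1/\mu-1=(m-1)/(m+1)$, the function $R_0(a):=\Lambda(a+1)-\Lambda(a)$
has the required properties.
\end{proof}

\end{document}
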